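\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Ass}{Assumption}

\begin{document}
\title[Sharp Bernstein-type inequalities]{Sharp Bernstein-type inequalities
for suprema of random processes with an application to model selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the supremum $Z$ of a process with Bernstein-type increments on a ball
of dimension $D$, with the exact leading constants and the exact logarithmic
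correction. For linear forms in independent variables, we answer a question of
Baraud: a Klein--Rio inequality around $\E(Z)$ holds at confidence $1-2e^{-x}$
once $x$ is multiplied by an explicit factor, at most $\log(e+\sqrt{D/x})$, and
the order of this factor cannot be reduced. Finally, we show that the Gaussian
penalty of Birg\'e and Massart remains valid for arbitrary linear models under
sub-exponential noise, after an explicit correction of the noise level which is
sharp, constant included.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Deviations of suprema of random processes}
Consider a countable family $(X_t)_{t\in T}$ of centered random variables, a
point $t_0\in T$ and
\[
Z=\sup_{t\in T}(X_t-X_{t_0}).
\]
The benchmark for the tail of $Z$ is the case of a single variable. For $v>0$
and $b\ge0$, with $1/0=+\infty$, put
\[
\psi_{v,b}(\lambda)=\frac{\lambda^2v^2}{2(1-b|\lambda|)}\quad(|\lambda|<1/b),
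\qquad h_{v,b}(x)=v\sqrt{2x}+bx\quad(x\ge0).
\]
These functions are linked by
\begin{equation}\label{dual}
h_{v,b}(x)=\inf_{0<\lambda<1/b}\frac{x+\psi_{v,b}(\lambda)}{\lambda}.
\end{equation}
Hence, if $\log\E e^{\lambda X}\le\psi_{v,b}(\lambda)$ on $(0,1/b)$, we have
Bernstein's inequality
\begin{equation}\label{bern}
\P\left(X>h_{v,b}(x)\right)\le e^{-x},\qquad x\ge0.
\end{equation}
When the increments of the process obey such a bound and $T$ lies in a ball of
dimension $D$ (Assumptions~\ref{A1} and~\ref{A2} below),
\citet[Theorem~3]{B09} proved that
\begin{equation}\label{baraud}
\P\left[Z\ge18\left(v\sqrt{D+x}+b(D+x)\right)\right]\le e^{-x}.
\end{equation}
\citet{D15} treats general metric spaces, with unspecified numerical constants.
Neither result gives back~\eqref{bern} for large $x$.

For sums of bounded variables, much more is known.

\begin{thm}[{\citealp[Theorem~1.1]{KR05}}]\label{KR}
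Let $(\overline X_{i,t})_{t\in T}$, $i=1,\dots,n$, be independent centered
processes with values in $[-b,b]$, such that
$\var(\sum_i\overline X_{i,t})\le v^2$ for all $t$. Then
$Z=\sup_t\sum_i\overline X_{i,t}$ satisfies
\[
\P\left[Z>\E(Z)+\sqrt{2(v^2+2b\,\E(Z))x}+3bx\right]\le e^{-x},\qquad x\ge0.
\]
\end{thm}

Now let $X_t=\ip{\xi}{t}$, where $\xi\in\R^n$ has independent components and,
for some $\sigma>0$ and $c\ge0$,
\begin{equation}\label{laplace}
\log\E e^{\lambda\xi_i}\le\psi_{\sigma,c}(\lambda),
\qquad|\lambda|<1/c,\quad i=1,\dots,n.
\end{equation}
Such variables are centered, with variance at most $\sigma^2$.
Condition~\eqref{laplace} follows from the moment condition
\begin{equation}\label{moment}
\E\xi_i=0,\qquad\E|\xi_i|^k\le\frac{k!}{2}\sigma^2c^{k-2}\quad(k\ge2).
\end{equation}
\citet[Section~2]{B09} asked whether, under~\eqref{laplace} alone, the term
$v\sqrt D+bD$ in~\eqref{baraud} can be replaced by $\E(Z)$.

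Several results bear on this question. Without independence the answer is
negative, by an example of Kahn reported in \citet{B10}.
Under~\eqref{moment}, \citet{Bo03} obtains a bound in which $v^2$ is replaced by
$n\sigma^2$. The inequality of \citet{A08} has the right variance, but replaces
$bx$ by a term of order $(\sigma+c)\sup_T|t|_\infty\,x\log n$. For $c=0$, some
loss is unavoidable \citep{A05,HT21}, and \citet{HT21} show that the worst
deviation of a convex $1$-Lipschitz function of $\xi$ is of order
$\sigma\sqrt{x\log(e+n/x)}$. For $c>0$ their bound is of order
$(\sigma+c)(\sqrt x\log n+x)$. Finally, \citet{KC26} dominate $\xi_i$ in the
convex order by a Laplace variable of scale comparable to $\sigma\vee c$. The
resulting tail bounds are dimension-free, but they merge $\sigma$ with $c$ and
involve the expected supremum of the Laplace process instead of $\E(Z)$.

\subsection{Chi-square type variables and the choice of a penalty}
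Suppose that we observe $Y=f+\xi$ and wish to choose among least-squares
estimators of $f$ on linear spaces of dimensions $D_m$, with weights $\Delta_m$.
The penalty must dominate the variables $|\Pi_S\xi|_2^2$, where $\Pi_S$ is the
orthogonal projector onto a space $S$. For Gaussian noise,
\citet{BM01,BM07} showed that $K\sigma^2(\sqrt{D_m}+\sqrt{2\Delta_m})^2$ is a
valid penalty for $K>1$, and not in general for $K<1$.
Under~\eqref{laplace}, the penalty of \citet[Theorem~4]{B09} exceeds
$324\sigma^2(D_m+\Delta_m)$. It also involves the norms on $\ell_\infty^n$ of the
projectors onto sums of two models, which may be of order $\sqrt n$.
\citet{S13} sharpened the underlying bound on $|\Pi_S\xi|_2^2$ for $x$ below a
critical level.

\subsection{What does this paper add?}
We obtain three results, each with a matching lower bound.

First, under the hypotheses of~\eqref{baraud}, the threshold can be lowered to
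$h_{v,b}(x+(D-1)\log(1+x/D)+5D)$. For $b\le v$ and $x\ge20D$, the term $5D$
cannot be replaced by anything smaller than $-4D$.

Second, we answer Baraud's question. The term $bD$ can always be removed, and
$\E(Z)$ can be used provided that $x$ is multiplied by
$\log(e+v\sqrt D/h_{v,b}(x))$. This factor has the right order for all values of
$v$, $b$ and $D$, and it does not involve $n$.

Third, the penalty of Birg\'e and Massart is valid under~\eqref{laplace}, for any
collection of linear models, if $\sigma$ is replaced by about
$\sigma+c\Lambda\sqrt{(\log n)/2}$. Here $\Lambda^2$ is the largest leverage in
the span of the models. No smaller multiple of this penalty is valid in general.

Section~\ref{sup} contains the results on suprema. Section~\ref{stat} presents
two examples of model selection and Section~\ref{gen} the general result. The
proofs are in Section~\ref{proofs}. We write $|\cdot|_p$ for the $\ell_p$-norm,
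$(e_i)$ for the canonical basis of $\R^n$, and $h=h_{v,b}$, $\psi=\psi_{v,b}$. We
often use that $h(\alpha x)\le\alpha h(x)$ for $\alpha\ge1$.

\section{Sharp bounds for controlling suprema of random variables}\label{sup}

\subsection{General processes}
We keep the hypotheses of~\eqref{baraud}.

\begin{Ass}\label{A1}
The countable set $T$ lies in a linear space of dimension $D\ge1$ with two norms
$\|\cdot\|_2$ and $\|\cdot\|_\infty$. For some $c\ge0$ and all $s\ne t$ in $T$,
\[
\log\E e^{\lambda(X_t-X_s)}\le
\frac{\lambda^2\|t-s\|_2^2}{2(1-\lambda c\|t-s\|_\infty)},
\qquad0\le\lambda<\frac1{c\|t-s\|_\infty}.
\]
\end{Ass}

\begin{Ass}\label{A2}
Every $t\in T$ satisfies $\|t-t_0\|_2\le v$ and $c\|t-t_0\|_\infty\le b$.
\end{Ass}

\begin{thm}\label{chain}
Under Assumptions~\ref{A1} and~\ref{A2}, for all $x\ge0$,
\[
\P\left[Z>h\Big(x+(D-1)\log\Big(1+\frac xD\Big)+5D\Big)\right]\le e^{-x}.
\]
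\end{thm}

The same bound holds for $\sup_t|X_t-X_{t_0}|$ with $2e^{-x}$. The threshold is
at most $h(2x+5D)$, so $18$ can be replaced by $5$ in~\eqref{baraud}. It is also
equivalent to $h(x)$ when $x/D\to\infty$. The logarithmic term is exact, including
its coefficient $D-1$.

\begin{prop}\label{lowchain}
Let $0\le b\le v$.
\begin{enumerate}
\item[(i)] If $x\ge20D$, some process satisfying Assumptions~\ref{A1}
and~\ref{A2} has
\[
\P\left[Z\ge h\Big(x+(D-1)\log\Big(1+\frac xD\Big)-4D\Big)\right]\ge e^{-x}.
\]
\item[(ii)] If $D\ge11$, some such process has $Z=v\sqrt D/2+bD/4$ almost
surely.
\end{enumerate}
\end{prop}

\subsection{Linear forms in independent variables}
From now on, $\xi$ has independent components. In this subsection,
$Z=\sup_{t\in T}\ip{\xi}{t}$ for a nonempty set $T\subset\R^n$.

\begin{Ass}\label{A3}
There is a symmetric matrix $B$, with operator norm at most $1$ and
$\tr B^2\le D$, such that every $t\in T$ can be written $t=Bw$ with
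$\sigma|w|_2\le v$. Moreover, $c|t|_\infty\le b$ on $T$.
\end{Ass}

Baraud's setting is the case $B=\Pi_S$ with $\dim S=D$. In general $D>0$ is only
an effective dimension. Note that $0\le\E(Z)\le v\sqrt D$.

\begin{thm}\label{nobD}
Let Assumption~\ref{A3} hold and $x\ge0$. Under~\eqref{laplace},
\begin{equation}\label{nobD1}
\P\left[Z>v\sqrt{12D}+4v\sqrt{2x}+8bx\right]\le e^{-x}.
\end{equation}
Under~\eqref{moment},
\begin{equation}\label{nobD2}
\P\left[Z>v\sqrt D+\sqrt{2\big(v^2+3bv\sqrt D\big)x}+\tfrac32bx\right]\le e^{-x}.
\end{equation}
\end{thm}

Thus the term $bD$, which is necessary in general by
Proposition~\ref{lowchain}(ii), disappears. For $c$ comparable to $\sigma$ this
also follows, with other constants, from the Laplace comparison mentioned above.
When $b\to0$, the threshold in~\eqref{nobD2} becomes the Gaussian one,
$v\sqrt D+v\sqrt{2x}$. We now replace $v\sqrt D$ by $\E(Z)$.

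\begin{thm}\label{conc}
Let Assumption~\ref{A3} and~\eqref{laplace} hold. For $x>0$, set
\[
\ell=\ell(x)=\log\left(e+\frac{v\sqrt D}{h(x)}\right).
\]
Then
\[
\P\left[Z>\E(Z)+16\sqrt{b\,\E(Z)\,\ell x}+255\,h(\ell x)\right]\le2e^{-x}.
\]
If $\sigma\le2c$, one may replace $h(\ell x)$ by $v\sqrt{2x}+b\ell x$.
\end{thm}

In particular, for every $\eta>0$,
\begin{equation}\label{mult}
\P\left[Z>(1+\eta)\E(Z)+(255+64/\eta)\,h(\ell x)\right]\le2e^{-x}.
\end{equation}

\subsubsection*{Comparison with earlier inequalities}
Up to constants, Theorem~\ref{conc} is Theorem~\ref{KR} with $\ell x$ in place of
$x$, and $\ell\le\log(e+\sqrt{D/x})$. For $c=0$ it gives the upper tail bound of
\citet{HT21} for suprema, with $D$ in place of $n$. Since $c$ can always be
enlarged to $\sigma\vee c$, the last assertion replaces, for these processes, the
factor $\log n$ of \citet{A08} by $\ell$.

\subsubsection*{Optimality}
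If $h(x)>v\sqrt D$, then $\ell<2$ and nothing is lost. In the remaining range the
factor $\ell$ is needed, even if we allow a large multiple of $\E(Z)$.

\begin{prop}\label{lowconc}
Let $A\ge1$, $v>0$, $b\ge0$, and let $k,D\ge1$ be integers with
$h(k)\le v\sqrt D$. There are $\sigma$, $c$, a vector $\xi$ with i.i.d.\
components satisfying~\eqref{laplace}, and a set $T\subset\R^D$ satisfying
Assumption~\ref{A3}, such that
\[
\P\left[Z\ge A\,\E(Z)+\tfrac14h\big(\ell(k)k\big)\right]\ge(2eA)^{-k}.
\]
\end{prop}

Take $k=\lfloor(x-1)/\log(2eA)\rfloor$ and note that $\ell$ is decreasing. It
follows that, for $x\ge1+\log(2eA)$ with $h(x)\le v\sqrt D$, the term $h(\ell x)$
in~\eqref{mult} is optimal up to a factor depending only on $A=1+\eta$. Letting
$D\to\infty$ shows that the answer to Baraud's question, as it was posed, is
negative.

We do not know the best constant in place of $5$ in Theorem~\ref{chain}. In
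Theorem~\ref{conc}, we do not claim optimality for the numerical constants or for
the factor $\ell$ in the middle term.

\section{An application to model selection in regression}\label{stat}
We observe $Y=f+\xi\in\R^n$, where $n\ge2$ and $\xi$ satisfies~\eqref{laplace}
with known $\sigma$ and $c$. Let $(S_m)_{m\in\M}$ be a countable collection of
linear subspaces, with dimensions $D_m$ and weights $\Delta_m\ge0$ such that
$\Sigma=\sum_me^{-\Delta_m}<\infty$. Put $\hat f_m=\Pi_{S_m}Y$ and let $\hat m$
minimize $|Y-\hat f_m|_2^2+\pen(m)$. We consider penalties such that
\begin{equation}\label{pen}
\pen(m)\ge K\tau^2\left(\sqrt{D_m}+\sqrt{2\Delta_m}\right)^2,\qquad m\in\M,
\end{equation}
and we look for the inequality
\begin{equation}\label{oracle}
\E|f-\hat f_{\hat m}|_2^2\le
C(K)\left[\inf_{m\in\M}\left(|f-\Pi_{S_m}f|_2^2+\pen(m)\right)+R\right],
\end{equation}
where $C(K)$ depends on $K$ only. In the two examples below, $n\ge6$, $K>1$,
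$a>0$ and
\begin{equation}\label{example}
\tau=\sigma+\frac c{\sqrt a},\qquad
R=\tau^2\log(2+\Sigma)+8(\sigma+c)^2\,\frac{\log^2n}{n}.
\end{equation}

\subsection{Histogram-type estimators}
\begin{prop}\label{histo}
Fix a partition of $\{1,\dots,n\}$ whose cells have at least $a\log n$ elements.
If the vectors of every $S_m$ are constant on these cells, then~\eqref{pen}
implies~\eqref{oracle}, with $\tau$ and $R$ given by~\eqref{example}.
\end{prop}
For a penalty free of logarithms, \citet{B09} needs cells of size of order
$\log^2n$.

\subsection{Trigonometric polynomials}
\begin{prop}\label{trigo}
Let $2\overline D+1\le n/\max(1,a\log n)$. If every $S_m$ consists of
trigonometric polynomials of degree at most $\overline D$, evaluated at the points
$i/n$, then~\eqref{pen} implies~\eqref{oracle}, with $\tau$ and $R$ given
by~\eqref{example}.
\end{prop}
The corresponding range in \citet{B09} is $\overline D\lesssim\sqrt n/\log n$.

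\section{The general result}\label{gen}

\subsection{A sub-Gaussian property of projections}
The next theorem says that $\Pi_S\xi$ behaves like a sub-Gaussian vector as long
as it stays close to a cube.

\begin{thm}\label{subg}
Assume~\eqref{laplace}. Let $S$ be a linear subspace, $u>0$ and
$\tau=(\sigma+\sqrt{\sigma^2+2cu})/2$. Let $\rho$ be the Euclidean distance from
$\Pi_S\xi$ to $\mathcal C=\{w\in S:|w|_\infty\le u\}$. For $\delta>0$, set
$V=\tau^2+\delta^2$ and $d\widetilde\P=e^{-\rho^2/(2\delta^2)}d\P$. Then
\begin{equation}\label{subg1}
\int e^{\ip{\xi}{t}}\,d\widetilde\P\le e^{V|t|_2^2/2},\qquad t\in S.
\end{equation}
Consequently, for every subspace $S'\subset S$ of dimension $d$ and all $x\ge0$,
\begin{equation}\label{subg2}
\widetilde\P\left[|\Pi_{S'}\xi|_2^2>V\left(d+2\sqrt{dx}+2x\right)\right]\le e^{-x}.
\end{equation}
\end{thm}

Letting $\delta\to0$ gives
\[
\P\left[|\Pi_{S'}\xi|_2^2>\tau^2\left(d+2\sqrt{dx}+2x\right),\
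|\Pi_S\xi|_\infty\le u\right]\le e^{-x}.
\]
This is the Gaussian bound of \citet{LM00}, valid for all $x$, with
$\tau^2\le\sigma^2+cu$. The threshold in \citet[Theorem~6]{B09} is
$(324\sigma^2+36cu)(d+x)$.

\subsection{The model selection theorem}
Let $\Sn=\sum_mS_m$, and let $\Lambda>0$ satisfy
$\Lambda\ge\max_i|\Pi_{\Sn}e_i|_2$. One can always take $\Lambda\le1$.

\begin{thm}\label{selmod}
Assume~\eqref{laplace}. Let $K>1$, $z\ge1$, $y=\log(2n)+z$ and
\[
\tau=\sigma+c\Lambda\sqrt{y/2}.
\]
Then~\eqref{pen} implies~\eqref{oracle} with
$R=\tau^2\log(2+\Sigma)+h_{\sigma,c}(y)^2e^{-z}$.
\end{thm}

In \citet[Theorem~4]{B09}, the factor of $K(D_m+\Delta_m)$ is
\[
324\sigma^2+36c(c+\sigma)\overline\Lambda_\infty\Lambda\log(n^2e^z),
\]
where $\overline\Lambda_\infty\ge1$ bounds the $\ell_\infty^n$-norms of the
projectors onto the spaces $S_m+S_{m'}$. Here $\overline\Lambda_\infty$ has
disappeared and $\Lambda$ has become $\Lambda^2$, since
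$\tau^2\le2\sigma^2+c^2\Lambda^2y$. For $z=3\log\log n$, we have $y\sim\log n$ and
$R=O(\tau^2)$ when $\sigma$ and $c$ are fixed and $\Sigma$ is bounded. With this
choice, $\tau$ is sharp.

\begin{prop}\label{minpen}
Fix $\sigma,c>0$ and $K\in(0,1)$. Split $\{1,\dots,n\}$ into $N$ cells of size
$j$, where $\log j=o(\log n)$, so that $\Lambda=j^{-1/2}$. For each set $m$ of
cells, let $S_m$ be spanned by their indicators, and let $\Delta_m=|m|\log N$.
Take $z=3\log\log n$, $\tau$ as in Theorem~\ref{selmod}, and equality
in~\eqref{pen}. There is a law satisfying~\eqref{laplace} such that, for i.i.d.\
errors with this law and $f=0$,
\[
\E|f-\hat f_{\hat m}|_2^2\ge\tau^2n^{1-\sqrt K-o(1)}\qquad(n\to\infty).
\]
\end{prop}

In this example $\Sigma\le e$, and the bracket in~\eqref{oracle} is $O(\tau^2)$.
The cases $j\ll\log n$, $j\asymp\log n$ and $j\gg\log n$ are all covered, so both
terms of $\tau$ have the right constant.

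\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{chain}}
We use classical chaining, with a weighted union bound at the first level. By
monotone convergence we may assume that $T$ is finite, and we take $t_0=0$. Use
the single norm $\|t\|=\max(\|t\|_2/v,\,c\|t\|_\infty/b)$, dropping the second
term if $b=0$. Then $T$ lies in the unit ball and, by~\eqref{bern},
\[
\P\left[X_t-X_s>\|t-s\|\,h(y)\right]\le e^{-y},\qquad s,t\in T,\ y\ge0.
\]
Put $w=1+x/D$ and $\varepsilon=1/(16w)$. For $k\ge1$, let $T_k$ be a maximal subset
of $T$ with mutual distances larger than $\varepsilon^k$. The balls of radius
$\varepsilon^k/2$ centered on $T_k$ are disjoint, so
$|T_k|\le(1+2\varepsilon^{-k})^D$. Also $T_k=T$ for large $k$. For $k\ge2$, each
$t\in T_k$ has a parent $p_k(t)\in T_{k-1}$ within distance $\varepsilon^{k-1}$.
Set
\[
y_1=x+(D-1)\log w+3.7D,\qquad y_k=5kDw\quad(k\ge2).
\]

For $k\ge2$, we have $\log|T_k|\le D(\log3+k\log16+k(w-1))$. Hence the probability
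that $X_t-X_{p_k(t)}>\varepsilon^{k-1}h(y_k)$ for some $t\in T_k$ is at most
$3e^{-2k}e^{-x}$. These bounds add up to less than $e^{-x}/8$.

For the first level, let $\mu=Dw\le y_1$. If $t\ne0$, then
$\|t\|h(y_1/\|t\|)\le h(y_1)$, so
\[
\P\left[X_t-X_0>h(y_1)\right]\le e^{-y_1/\|t\|}\le e^{-y_1}e^{-\mu(1-\|t\|)}.
\]
Integrating over the disjoint balls of radius $\varepsilon/2$, we get
\begin{align*}
\sum_{t\in T_1}e^{-\mu(1-\|t\|)}
&\le\Big(\frac2\varepsilon\Big)^D\int_0^{1+\varepsilon/2}
Dr^{D-1}e^{-\mu(1-r-\varepsilon/2)}\,dr\\
&\le\Big(1+\frac2\varepsilon\Big)^{D-1}\frac{2D}{\mu\varepsilon}\,e^{\mu\varepsilon}
\le w^{D-1}\big(33e^{1/16}\big)^D.
\end{align*}
Since $33e^{1/16-3.7}<7/8$, the first level contributes at most $7e^{-x}/8$.

Let $\bar y=\sum_{k\ge1}\varepsilon^{k-1}y_k$. With probability at least
$1-e^{-x}$, summing along the chains and using the Cauchy--Schwarz inequality,
\[
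Z\le\sum_{k\ge1}\varepsilon^{k-1}h(y_k)\le h\Big(\frac{\bar y}{1-\varepsilon}\Big).
\]
As $5\sum_{k\ge2}k16^{1-k}<0.7$, we have
$\bar y\le x+(D-1)\log w+4.4D\le4.4Dw$. Therefore
$\bar y/(1-\varepsilon)\le\bar y+\bar y/(15w)\le\bar y+0.3D$, which ends the
proof.\qed

\subsection{Proofs of Propositions~\ref{lowchain} and~\ref{lowconc}}
Both constructions rely on the following lemma.

\begin{lem}\label{spike}
Let $y>0$ and let $W$ be a symmetric random variable with $|W|\le h(y)/2$ and
$\P(W\ne0)\,h(y)^2e^{y/2}\le4v^2$. Then $\log\E e^{\lambda W}\le\psi(\lambda)$ for
$|\lambda|<1/b$.
\end{lem}

\begin{proof}
We use $\cosh s-1\le s^2e^{|s|}/2$ and, from~\eqref{dual},
$|\lambda|h(y)\le y+\psi(\lambda)$. They give
\[
\E e^{\lambda W}-1\le\P(W\ne0)\frac{\lambda^2h(y)^2}8e^{(y+\psi(\lambda))/2}
\le\psi(\lambda)e^{\psi(\lambda)/2}\le e^{\psi(\lambda)}-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lowchain}]
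On $\R^D$, take $\|t\|_2=v|t|_\infty$, $\|t\|_\infty=|t|_\infty$, $c=b$ and
$t_0=0$. We need $T\subset[-1,1]^D$, and the log-Laplace transform of each
$W=(X_t-X_s)/|t-s|_\infty$ must be at most $\psi$.

(i) Let $y=x+(D-1)\log(x/(16D))-4$ and $z=h(y)$. Since $x\ge20D$ and $b\le v$,
\[
y\ge x+(D-1)\log(1+x/D)-4D,\qquad x/2\le y\le1.03x,\qquad z\le2vy.
\]
As $x\ge20$, it follows that
\begin{equation}\label{small}
2e^{-x}z^2e^{y/2}\le8v^2(1.03x)^2e^{-0.485x}\le v^2.
\end{equation}
Let $U$ be uniform on the face $\{1\}\times[0,1]^{D-1}$. Independently, let
$\epsilon$ equal $1$ and $-1$ with probability $e^{-x}$ each, and $0$ otherwise.
The set $T$ consists of $0$ and the rational points of the face. We put $X_0=0$
and
\[
X_t=\epsilon z\left(1-|t-U|_\infty/2\right),\qquad t\ne0.
\]
Then $Z=z$ on the event $\{\epsilon=1\}$, as required.

If $s$ and $t$ are both on the face, then $|W|\le z/2$, and Lemma~\ref{spike}
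applies by~\eqref{small}. It remains to treat the symmetric variable $W=X_t$. If
$0\le\lambda z\le y/2$, then~\eqref{small} gives
$\E e^{\lambda W}-1\le\lambda^2v^2/2\le\psi(\lambda)$. Suppose that
$\lambda z>y/2$. We use $2(\cosh s-1)\le e^s$ for $s\ge0$, the bound
$\P(|t-U|_\infty\le r)\le(2r)^{D-1}$, and~\eqref{dual}:
\[
\E e^{\lambda W}-1\le e^{\lambda z-x}\,\E e^{-y|t-U|_\infty/4}
\le e^{y+\psi(\lambda)-x}(8D/y)^{D-1}\le e^{\psi(\lambda)-4}.
\]
Here $\lambda>1/(4v)$, so $\psi(\lambda)\ge1/32$ and
$e^{\psi(\lambda)-4}\le e^{\psi(\lambda)}-1$.

(ii) Let $T=\{0\}\cup\{-1,1\}^D$, let $U$ be uniform on $\{-1,1\}^D$, and put
$X_t=z(\one_{t=U}-\one_{t=-U})$ with $z=h(D/2)/2$. Then $Z=z$. Each $W$ is
symmetric, bounded by $z$, and nonzero with probability at most $4\cdot2^{-D}$.
Lemma~\ref{spike} applies with $y=D/2$, because $h(D/2)\le vD$ and
$D^2e^{D/4}\le2^D$ for $D\ge11$.
\end{proof}

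\begin{proof}[Proof of Proposition~\ref{lowconc}]
As in \citet{HT21}, we use variables that take a large value with a small
probability. Put $Q=v\sqrt D/h(k)\ge1$ and $\ell=\log(e+Q)$, and note that
$D\ge2k$. Take $n=D$, $\sigma=v/\sqrt k$, $c=b$ and
\[
T=\{t\in\{-1,0,1\}^D:|t|_1\le k\}.
\]
Assumption~\ref{A3} holds with $B$ the identity. Let $q=k/(2AD)\le1/4$ and
$L=h_{\sigma,c}(\ell)/2=h(\ell k)/(2k)$. Let $\xi_i$ equal $L$ and $-L$ with
probability $q/2$ each, and $0$ otherwise. Since $h(\ell k)\le\ell h(k)$ and
$\ell^2e^{\ell/2}\le(e+Q)^{3/2}\le8Q^2$,
\[
q\,h_{\sigma,c}(\ell)^2e^{\ell/2}\le\frac{\ell^2e^{\ell/2}}{2Q^2}\,\sigma^2\le4\sigma^2.
\]
So~\eqref{laplace} holds, by Lemma~\ref{spike} with $(\sigma,c)$ in place of
$(v,b)$.

We have $Z=L\min(N,k)$, where $N$ is binomial with parameters $D$ and $q$. Thus
$A\,\E(Z)\le Lk/2$, and $Z=Lk\ge A\,\E(Z)+h(\ell k)/4$ when $N=k$. Finally,
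\[
\P(N=k)\ge(Dq/k)^k(1-q)^D\ge(2A)^{-k}e^{-2Dq}\ge(2eA)^{-k}.\qedhere
\]
\end{proof}

\subsection{A bound on the Laplace transform of a supremum}
The next result replaces chaining. We subtract a quadratic term and add the
coordinates one at a time. This idea comes from the analysis of regularized
online algorithms and of offset complexities \citep{LRS15}.

\begin{prop}\label{key}
Let $a,\omega,r>0$, $\beta\in(0,\infty]$ and
$H(y)=\sup_{|s|\le\beta}(sy-as^2/2)$. Let the $\xi_i$ be independent, with
\[
\E e^{s\xi_i}\le e^{as^2/2}\quad(|s|\le\beta),\qquad
\E\big[\xi_i^2e^{H(\xi_i)}\big]\le\omega.
\]
If $B$ is as in Assumption~\ref{A3}, then
\[
\log\E\exp\sup\left\{\ip{\xi}{Bw}:|w|_2\le r,\ |Bw|_\infty\le\beta\right\}
\le r\sqrt{\omega D}+\frac{ar^2}2.
\]
\end{prop}

\begin{proof}
Fix $\theta>0$. On the closed convex set $\{w:|Bw|_\infty\le\beta\}$, define
\[
\Phi_k(w)=\sum_{i\le k}\Big(\xi_i(Bw)_i-\frac a2(Bw)_i^2\Big)-\frac{|w|_2^2}{2\theta},
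\qquad G_k=\max\Phi_k,
\]
so that $G_0=0$. Let $\hat w$ be the maximizer of $\Phi_{k-1}$, which is a function
of $\xi_1,\dots,\xi_{k-1}$. Put $s_0=(B\hat w)_k$ and $\gamma=\theta|Be_k|_2^2$. If
$\gamma=0$, then $G_k=G_{k-1}$. Otherwise, by strong concavity and the
Cauchy--Schwarz inequality,
\[
\Phi_{k-1}(w)\le G_{k-1}-\frac{|w-\hat w|_2^2}{2\theta}
\le G_{k-1}-\frac{((Bw)_k-s_0)^2}{2\gamma}.
\]
Hence $G_k\le G_{k-1}+g(\xi_k)$, where
\[
g(y)=\max_{|s|\le\beta}\Big(sy-\frac{as^2}2-\frac{(s-s_0)^2}{2\gamma}\Big)\le H(y).
\]
The point $s_1=s_0/(1+a\gamma)$ lies in $[-\beta,\beta]$, and completing the square
gives
\[
\frac{as^2}2+\frac{(s-s_0)^2}{2\gamma}\ge\frac{as_1^2}2+\frac{(s-s_1)^2}{2\gamma}.
\]
So $g(y)\le g_1(y)+\gamma y^2/2$, with $g_1(y)=s_1y-as_1^2/2$. By convexity of the
exponential,
\[
e^{g(y)}\le e^{g_1(y)}+(g(y)-g_1(y))e^{g(y)}\le e^{g_1(y)}+\frac\gamma2y^2e^{H(y)}.
\]
The conditional expectation of $e^{g(\xi_k)}$ is therefore at most
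$1+\gamma\omega/2$. By induction, $\log\E e^{G_n}\le\theta\omega D/2$. The supremum
in the statement is at most $G_n+(a+1/\theta)r^2/2$, and we take
$\theta=r/\sqrt{\omega D}$.
\end{proof}

We shall use the proposition with $a=16\sigma^2$ and $\beta=1/(8c)$. Then $H=J/2$,
where
\[
J(y)=\sup_{|s|\le1/(4c)}(sy-4\sigma^2s^2).
\]

\begin{lem}\label{tail}
Let $u\ge0$. If $|y|>4\sigma\sqrt u+4cu$, then $J(y)>u$. Under~\eqref{laplace},
\[
\E\left[\xi_i^2e^{J(\xi_i)/2}\one_{J(\xi_i)>u}\right]\le12\sigma^2e^{-u/2}.
\]
\end{lem}

\begin{proof}
Since $J(y)>0$ for $y\ne0$, the case $u=0$ follows from the case $u>0$ by monotone
convergence. For $u>0$, we have $J(y)>u$ if and only if $|y|>y_u$, where
\[
y_u=\frac u{s_u}+4\sigma^2s_u\le4\sigma\sqrt u+4cu,\qquad
s_u=\min\Big(\frac{\sqrt u}{2\sigma},\frac1{4c}\Big).
\]
Comparing power series shows that
$y^2\cosh(sy)\le3(\cosh(2sy)-1)/(4s^2)$. For $0<s\le1/(4c)$ we have
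$\psi_{\sigma,c}(2s)\le4\sigma^2s^2$, so
\[
\E\big[\xi_i^2e^{s|\xi_i|}\big]\le\frac3{2s^2}\big(e^{4\sigma^2s^2}-1\big)
\le6\sigma^2e^{4\sigma^2s^2}.
\]
Taking $s=s_u$ gives $\E[\xi_i^2\one_{J(\xi_i)>u}]\le6\sigma^2e^{-u}$. We conclude
with the identity
$e^{J/2}\one_{J>u}=e^{u/2}\one_{J>u}+\frac12\int_u^\infty e^{w/2}\one_{J>w}\,dw$.
\end{proof}

\subsection{Proof of Theorem~\ref{nobD}}
We apply Proposition~\ref{key} to the set $\lambda T$, with $r=\lambda v/\sigma$.

Under~\eqref{laplace}, take $a=16\sigma^2$, $\beta=1/(8c)$ and, by
Lemma~\ref{tail}, $\omega=12\sigma^2$. For $0<\lambda<1/(8b)$, we get
\[
\log\E e^{\lambda Z}\le\lambda v\sqrt{12D}+8\lambda^2v^2
\le\lambda v\sqrt{12D}+\psi_{4v,8b}(\lambda),
\]
and~\eqref{nobD1} follows from~\eqref{bern}.

Under~\eqref{moment}, we may assume that $b,c>0$, since otherwise $Z=0$. For
$0<\lambda<2/(3b)$, take $\beta=\lambda b/c$ and $a=\sigma^2/(1-\lambda b)$. As
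$H(y)\le\beta|y|$,
\[
\E\big[\xi_i^2e^{H(\xi_i)}\big]\le\sigma^2\sum_{k\ge0}\frac{(k+2)(k+1)}2(\lambda b)^k
=\frac{\sigma^2}{(1-\lambda b)^3}.
\]
Using $(1-\lambda b)^{3/2}\ge1-3\lambda b/2$, we obtain
\[
\log\E e^{\lambda Z}\le\frac{\lambda v\sqrt D}{(1-\lambda b)^{3/2}}
+\frac{\lambda^2v^2}{2(1-\lambda b)}
\le\lambda v\sqrt D+\frac{\lambda^2(v^2+3bv\sqrt D)}{2(1-3\lambda b/2)},
\]
and~\eqref{nobD2} follows from~\eqref{bern}.\qed

\subsection{Proof of Theorem~\ref{conc}}
As in \citet{A08}, we truncate. Proposition~\ref{key} allows a truncation level
that does not depend on $n$. We may assume that $T$ is countable. The function
$F(w)=\sup_{t\in T}\ip wt$ is convex and subadditive, and
$|F(w)|\le(v/\sigma)|Bw|_2$. Put
\[
L=8\sigma\sqrt\ell+16c\ell,\qquad\xi_i''=\xi_i\one_{|\xi_i|>L},\qquad
\zeta=\xi''-\E\xi'',\qquad\xi'=\xi-\zeta.
\]
Then $Z\le F(\xi')+F(\zeta)$. The variable $\xi_i'$ is centered, has variance at
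most $\sigma^2$, and takes its values in an interval of length $2L$.
Lemma~\ref{tail} with $u=4\ell$ gives
\[
\E\big[(\xi_i'')^2e^{J(\xi_i'')/2}\big]\le12\sigma^2e^{-2\ell}.
\]
Let $\nu=v\sqrt{12D}\,e^{-\ell}$. By the choice of $\ell$, we have
$\nu\le\sqrt{12}\,h(x)$. Moreover,
\[
0\le\E F(\xi')\le\E(Z)+\frac v\sigma\big(\E|B\zeta|_2^2\big)^{1/2}\le\E(Z)+\nu.
\]

\subsubsection*{The unbounded part}
Let $\tilde\xi=(\epsilon_i\xi_i'')_i$, where the $\epsilon_i$ are independent random
signs. By symmetrization,
$\E e^{\lambda F(\zeta)}\le\E e^{2\lambda F(\tilde\xi)}$. Since
$\E e^{s\tilde\xi_i}\le\E\cosh(s\xi_i)$, Proposition~\ref{key} applies to
$\tilde\xi$ and $2\lambda T$, with $a=16\sigma^2$, $\beta=1/(8c)$ and
$\omega=12\sigma^2e^{-2\ell}$. It yields
\[
\log\E e^{\lambda F(\zeta)}\le2\lambda\nu+32\lambda^2v^2,\qquad0<\lambda<1/(16b).
\]
By~\eqref{bern}, $F(\zeta)\le2\nu+16h(x)$ with probability at least $1-e^{-x}$.

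\subsubsection*{The bounded part}
Suppose first that $\sigma>2c\sqrt\ell$, so that $L\le16\sigma\sqrt\ell$. A convex
$1$-Lipschitz function of independent variables with values in intervals of length
$1$ exceeds its mean by more than $\sqrt{2x}$ with probability at most $e^{-x}$
\citep[Theorem~6.10]{BLM13}. Hence, with probability at least $1-e^{-x}$,
\[
F(\xi')\le\E F(\xi')+2L(v/\sigma)\sqrt{2x}\le\E(Z)+\nu+32v\sqrt{2\ell x}.
\]
Suppose now that $\sigma\le2c\sqrt\ell$, so that $L\le32c\ell$ and
$|\xi_i't_i|\le64b\ell$. By Theorem~\ref{KR}, with probability at least $1-e^{-x}$,
\begin{align*}
F(\xi')&\le\E(Z)+\nu+v\sqrt{2x}+16\sqrt{b\ell x(\E(Z)+\nu)}+192b\ell x\\
&\le\E(Z)+16\sqrt{b\,\E(Z)\,\ell x}+9\nu+v\sqrt{2x}+200b\ell x.
\end{align*}
Adding the two parts and using $11\nu+16h(x)\le55h(x)$ proves the first assertion.
If $\sigma\le2c$, only the second case occurs, which proves the other one.\qed

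\subsection{Proof of Theorem~\ref{subg}}
Let $\tau'=\sqrt{\sigma^2+2cu}=2\tau-\sigma$ and $\theta=1/(\tau\tau')$. Then
$1-\theta cu=\sigma/\tau'$. For $w\in\mathcal C$, independence
and~\eqref{laplace} give
\begin{equation}\label{legendre}
\log\E e^{\theta\ip\xi w}\le\frac{\sigma\tau'\theta^2|w|_2^2}2
=\theta|w|_2^2-\frac{|w|_2^2}{2\tau^2}.
\end{equation}
We now apply Jensen's inequality under a tilted law, as in the bound of
\citet{C84} for convex sets. Let $\eta=\Pi_S\xi$. The function
\[
\phi(s)=\ip st-\frac{\operatorname{dist}(s,\mathcal C)^2}{2\delta^2}
\]
is concave on $S$ and tends to $-\infty$ quadratically. Let $\mathbb Q$ be the
probability with density proportional to $e^{\phi(\eta)}$. Let $\bar\eta$ be the
mean of $\eta$ under $\mathbb Q$, and let $w$ be the projection of $\bar\eta$ onto
$\mathcal C$. The function $s\mapsto e^{\theta\ip sw-\phi(s)}$ is convex, so
\[
\E e^{\theta\ip\xi w}
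=\E e^{\phi(\eta)}\int e^{\theta\ip\eta w-\phi(\eta)}\,d\mathbb Q
\ge\E e^{\phi(\eta)}\cdot e^{\theta\ip{\bar\eta}w-\phi(\bar\eta)}.
\]
Since $0\in\mathcal C$, we have $\ip{\bar\eta}w\ge|w|_2^2$.
With~\eqref{legendre}, this gives
\[
\log\E e^{\phi(\eta)}\le\ip wt-\frac{|w|_2^2}{2\tau^2}
+\ip{\bar\eta-w}t-\frac{|\bar\eta-w|_2^2}{2\delta^2}\le\frac{V|t|_2^2}2,
\]
which is~\eqref{subg1}.

Following \citet{HKZ12}, we integrate~\eqref{subg1} over a centered Gaussian
vector $t$ with covariance $2\lambda V^{-1}\Pi_{S'}$, where $0<\lambda<1/2$:
\[
\int e^{\lambda|\Pi_{S'}\xi|_2^2/V}\,d\widetilde\P\le(1-2\lambda)^{-d/2}
\le\exp\Big(\lambda d+\frac{\lambda^2d}{1-2\lambda}\Big).
\]
Markov's inequality and~\eqref{dual} give~\eqref{subg2}.\qed

\subsection{Proof of Theorem~\ref{selmod}}
Let $\alpha=K^{1/3}$. We use Theorem~\ref{subg} with $S=\Sn$,
\[
u=\sigma\Lambda\sqrt{2y}+c\Lambda^2y\qquad\text{and}\qquad\delta^2=(\alpha-1)\tau^2.
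\]
Since $\sigma^2+2cu=(\sigma+c\Lambda\sqrt{2y})^2$, the two definitions of $\tau$
agree, and $V=\alpha\tau^2$.

\subsubsection*{Bounding $\E\rho^2$}
We have $|\Pi_Se_i|_2\le\Lambda$ and $|\Pi_Se_i|_\infty\le\Lambda^2$.
Applying~\eqref{bern} to the $2n$ variables $\pm\ip\xi{\Pi_Se_i}$ gives
$\P(\rho>0)\le2ne^{-y}=e^{-z}\le1/2$. By the Cauchy--Schwarz inequality,
$(\E\rho)^2\le\E\rho^2/2$, so that $\E\rho^2\le2\var(\rho)$.

As a function of $\xi$, $\rho$ is convex and $1$-Lipschitz. It has a subgradient
$\nabla$ with $|\nabla|_2\le\one_{\rho>0}$. Let $\rho_i$ be its value when $\xi_i$
is replaced by an independent copy $\xi_i^*$. Then
$(\rho-\rho_i)_+\le|\nabla_i||\xi_i-\xi_i^*|$, and the Efron--Stein inequality
\citep[Theorem~3.1]{BLM13} gives
\[
\var(\rho)\le\sum_i\E(\rho-\rho_i)_+^2
\le\E\left[\one_{\rho>0}\left(|\xi|_\infty^2+\sigma^2\right)\right].
\]
Now $\P(|\xi|_\infty>h_{\sigma,c}(y+s))\le e^{-z-s}$ for $s\ge0$, and $y\ge2$. Hence
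\[
\E\left[\one_{\rho>0}|\xi|_\infty^2\right]
\le e^{-z}\int_0^\infty h_{\sigma,c}(y+s)^2e^{-s}\,ds
\le\tfrac52e^{-z}h_{\sigma,c}(y)^2.
\]
As $\sigma^2\le h_{\sigma,c}(y)^2/4$, we obtain
\begin{equation}\label{rho}
\E\rho^2\le6e^{-z}h_{\sigma,c}(y)^2.
\end{equation}

\subsubsection*{A simultaneous control of the projections}
Fix $m\in\M$ and let $f_m=\Pi_{S_m}f$. For $m'\in\M$, let $\chi_{m'}$ be the norm of
the projection of $\xi$ onto $S_{m'}+\R f_m\subset\Sn$, and let
$p_{m'}=\sqrt{D_{m'}}+\sqrt{2\Delta_{m'}}$. Define
\[
W=\frac12\sup_{m'\in\M}\Big(\frac{\chi_{m'}}{\sqrt V}-p_{m'}-1\Big)_+^2.
\]
Summing~\eqref{subg2} over $m'$, with $x=\Delta_{m'}+s$, gives
$\widetilde\P(W>s)\le\Sigma e^{-s}$ for $s\ge0$. Thus
$\E e^{W/2-\rho^2/(2\delta^2)}\le1+\Sigma$ and, by Jensen's inequality,
\begin{equation}\label{W}
\E W\le2\log(1+\Sigma)+\delta^{-2}\,\E\rho^2.
\end{equation}

\subsubsection*{Conclusion}
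We finish as in the Gaussian case \citep{BM01}. Write $\hat f=\hat f_{\hat m}$. The
definition of $\hat m$ and the inequality $|Y-\hat f_m|_2\le|Y-f_m|_2$ give
\[
|f-\hat f|_2^2\le|f-f_m|_2^2+2\ip\xi{\hat f-f_m}+\pen(m)-\pen(\hat m).
\]
Moreover,
\begin{align*}
2\ip\xi{\hat f-f_m}&\le\alpha^{-1}|\hat f-f_m|_2^2+\alpha\chi_{\hat m}^2,\\
\alpha^{-1}|\hat f-f_m|_2^2&\le\frac{|f-\hat f|_2^2}{\sqrt\alpha}
+\frac{|f-f_m|_2^2}{\alpha-\sqrt\alpha},\\
\alpha\chi_{\hat m}^2&\le\alpha^2\tau^2\big(p_{\hat m}+1+\sqrt{2W}\big)^2
\le\pen(\hat m)+\frac{K\tau^2}{\alpha-1}(2+4W).
\end{align*}
Therefore
\[
\Big(1-\frac1{\sqrt\alpha}\Big)|f-\hat f|_2^2
\le\Big(1+\frac1{\alpha-\sqrt\alpha}\Big)|f-f_m|_2^2+\pen(m)
+\frac{K\tau^2}{\alpha-1}(2+4W).
\]
It remains to take expectations, use~\eqref{W} and~\eqref{rho}, and minimize over
$m$.\qed

\subsection{Proofs of Propositions~\ref{histo} and~\ref{trigo}}
If $S$ is the space of vectors that are constant on the cells, then
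$|\Pi_Se_i|_2^2=1/|I|$, where $I$ is the cell containing $i$. If $S$ is the space of
trigonometric polynomials of degree at most $\overline D<n/2$, then
$|\Pi_Se_i|_2^2=(2\overline D+1)/n$. In both cases $\Sn\subset S$, so we may take
$\Lambda^2=1/(a\log n)$. We apply Theorem~\ref{selmod} with $z=\log(n/2)$, that is,
$y=2\log n$.\qed

\subsection{Proof of Proposition~\ref{minpen}}
Let $\xi_i$ be the centered sum of a Poisson number, with mean $\sigma^2/(2c^2)$,
of independent exponential variables with mean $c$. Its log-Laplace transform is
$\lambda^2\sigma^2/(2(1-c\lambda))$ for all $\lambda<1/c$, so~\eqref{laplace} holds.
(\citet{KC26} attribute this representation to Power.) For a cell $I$, the variable
$\zeta_I=j^{-1/2}\sum_{i\in I}\xi_i$ has log-Laplace transform
$\bar\psi=\psi_{\sigma,c\Lambda}$ on $[0,1/(c\Lambda))$. Write
$\bar h=h_{\sigma,c\Lambda}$, so that $\tau\sqrt{2y}=\bar h(y)$.

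The penalty is proportional to $|m|$. Hence $\hat m$ contains every cell with
$|\zeta_I|>\vartheta$, where
\[
\vartheta=\sqrt K\,\tau\big(1+\sqrt{2\log N}\big)=\big(\sqrt K+o(1)\big)\bar h(\log n).
\]
Fix $\gamma\in(\sqrt K,1)$, and put $x=\gamma\log n$ and
$\lambda=\sqrt{2x}/(\sigma+c\Lambda\sqrt{2x})$. Under the law tilted by
$e^{\lambda\zeta_I}$, the mean of $\zeta_I$ is $\bar\psi'(\lambda)=\bar h(x)$ and its
variance is $s^2=\bar\psi''(\lambda)$. A direct computation gives
\[
\lambda\bar h(x)-\bar\psi(\lambda)=x,\qquad
\lambda^2s^2=2x\big(1+c\Lambda\sqrt{2x}/\sigma\big)=O(x^{3/2}).
\]
By Chebyshev's inequality under the tilted law,
\[
\P\left(|\zeta_I-\bar h(x)|<2s\right)\ge\tfrac34e^{-x-2\lambda s}=n^{-\gamma-o(1)}.
\]
Since $\lambda\bar h(x)\ge x$, we have $s=o(\bar h(x))$. Also
$\bar h(x)\ge\gamma\bar h(\log n)$. For large $n$, the event above therefore implies
$\zeta_I>\vartheta\ge\tau$. Consequently
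\[
\E|\hat f_{\hat m}|_2^2\ge N\tau^2n^{-\gamma-o(1)}=\tau^2n^{1-\gamma-o(1)},
\]
and we let $\gamma$ decrease to $\sqrt K$.\qed

\end{document}
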